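\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Constant $Q$-curvature and arbitrary volume]{A short construction of conformal metrics in $\R^{2m}$ with constant $Q$-curvature and arbitrary volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J30, 53A30, 35J91}
\keywords{conformal geometry, constant $Q$-curvature, radial solutions}

\begin{abstract}
We give a short elementary proof of a theorem of Huang and Ye: for $m\ge 2$, the integral $\int_{\R^{2m}}e^u\,dx$ takes every positive value among the radial solutions of $\Delta^m u=-e^u$. The proof uses one monotonicity property of the radial inverse of $\Delta^m$ and needs no asymptotic analysis. The same lemma gives their result for $\Delta^m u=e^u$ and, with an explicit supersolution, Hyder's theorem on arbitrary volume in every even dimension $2m\ge 6$.
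\end{abstract}

\maketitle

\section{Introduction}

A metric $g_u=e^{2u}|dx|^2$ on $\R^{2m}$ has $Q$-curvature $e^{-2mu}(-\Delta)^m u$. Thus it has finite volume and the $Q$-curvature of the round sphere $\Sph^{2m}$ exactly when
\begin{equation}\label{geo}
(-\Delta)^m u=(2m-1)!\,e^{2mu}\ \text{ in }\R^{2m},\qquad \vol(g_u)=\int_{\R^{2m}}e^{2mu}dx<\infty .
\end{equation}

The possible volumes depend on the dimension. For $m=1$ only $\vol(\Sph^2)$ occurs, by Chen \& Li \cite{CL}. For $m\ge2$, Chang \& Chen \cite{CC} obtained every value in $(0,\vol(\Sph^{2m}))$, and Lin \cite{L} proved that $\vol(\Sph^4)$ cannot be exceeded when $m=2$. Martinazzi \cite{M} discovered that all sufficiently large volumes occur when $m=3$. The full answer for $m\ge 3$ is due to Huang \& Ye \cite{HY} for odd $m$ and to Hyder \cite{H} for even $m$.

\begin{thm}\label{metric}
Let $m\ge3$ and $V>0$. Then \eqref{geo} has a radial solution with $\vol(g_u)=V$.
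\end{thm}

Behind this statement are the two equations
\begin{align}
\Delta^m u&=-e^u\quad\text{in }\R^{2m},\label{minus}\\
\Delta^m u&=e^u\quad\text{in }\R^{2m}.\label{plus}
\end{align}
The purpose of this note is to give a short proof of the main theorem of Huang \& Ye \cite[Theorem 1.3]{HY}.

\begin{thm}\label{main}
Let $m\ge2$ and $V>0$. Then \eqref{minus} has a smooth radial solution with $\int_{\R^{2m}}e^u dx=V$.
\end{thm}

The other sign can be treated with the same tool. Part (i) below is \cite[Theorem 1.4]{HY}. For even $m$, part (ii) is Question 2 of \cite{HY}, which was settled in \cite{H}; for odd $m$ it goes back to Hyder \& Martinazzi \cite{HM}.

\begin{thm}\label{second}
Let $m\ge 2$ and $V>0$. Then \eqref{plus} has a smooth radial solution with $\int_{\R^{2m}}e^u dx=V$ in each of the following cases:
\begin{itemize}
\item[(i)] some entire radial solution $u_0$ of \eqref{plus} satisfies $V<\int_{\R^{2m}}e^{u_0}dx\le\infty$;
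\item[(ii)] $m\ge3$.
\end{itemize}
\end{thm}

If $\Delta^m u=\pm e^u$ and $v=\frac1{2m}[u-\ln (2m)!]$, then $g_v$ has $Q$-curvature $\pm(-1)^m(2m-1)!$ and volume $\frac1{(2m)!}\int e^u dx$. So Theorem \ref{metric} follows from Theorem \ref{main} for odd $m$, and from Theorem \ref{second}\,(ii) for even $m$.

\medskip
The difficulty in these results is to reach large volumes. In \cite{M,HY} the solution is compared with a polynomial, through asymptotic estimates of all its iterated Laplacians, up to its first positive zero. The proofs in \cite{HM,H} use the Leray--Schauder theorem, and the a priori bound in \cite{H} requires blow-up analysis and the classification of finite volume solutions. Those two papers also give information that we do not seek here, such as the asymptotic behavior and, in \cite{H}, odd dimensions.

For Theorem \ref{main} we keep the shooting scheme of \cite{M,HY}. From \cite{HY} we also take the initial data, and the observation that the nonlinearity must eventually overcome the polynomial part of the solution. The simplification is that this observation already forces the volume to be large, by the single inequality \eqref{key}. No lower estimate of the solution is needed, and no zero has to be located. The closest argument we know is in Hyder \& Wei \cite{HW}, where an integral identity is split in a similar way in one case of the proof for $\Delta^3u=-u^{-3}$ in $\R^3$. The continuity of the volume comes from Lemma \ref{mono}, for all $m\ge2$ at once.

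Apart from textbook facts, our proofs use no result from the literature.

\section{Proof of Theorem \ref{main}}

\subsection{Preliminaries}
We view radial functions as functions of $r=|x|$. For $f\in C([0,\infty))$, the radial solution of $\Delta v=f$ in $\R^{2m}$ with $v(0)=0$ is
\[
Tf(r)=\int_0^r\rho^{1-2m}\int_0^\rho s^{2m-1}f(s)\,ds\,d\rho=\int_0^r s\,G\Big(\frac sr\Big)f(s)\,ds,
\]
where $G(t)=\int_t^1\tau^{2m-3}d\tau$. Note that $0\le G(t)\le 1-t$ on $[0,1]$.

\begin{lem}\label{mono}
If $f\ge0$, then $r^{2-2m}\,T^mf(r)$ is nondecreasing on $(0,\infty)$, and
\begin{equation}\label{bound}
0\le r^{2-2m}\,T^mf(r)\le\int_0^r s\Big(1-\frac sr\Big)f(s)\,ds .
\end{equation}
\end{lem}

\begin{proof}
Put $g_j=r^{2-2j}\,T^jf$. The function $g_1=Tf$ is nonnegative, nondecreasing, and at most the right side of \eqref{bound}. The substitution $s=rt$ gives
\[
g_{j+1}(r)=\int_0^1t^{2j-1}G(t)\,g_j(rt)\,dt .
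\]
By induction, each $g_{j+1}$ is nondecreasing and $0\le g_{j+1}\le g_j$.
\end{proof}

Let $\Pol=\operatorname{span}\{1,r^2,\dots,r^{2m-2}\}$, the space of radial solutions of $\Delta^mP=0$ in $\R^{2m}$. By elliptic regularity, the smooth radial solutions of $\Delta^mu=\pm e^u$ are the continuous solutions of
\begin{equation}\label{volterra}
u=P\pm T^me^u,\qquad P\in\Pol .
\end{equation}
We recall how this equation is solved. On an interval $[0,R]$, replace $e^u$ by the Lipschitz function $e^{\min(u,M)}$. Since $|T^mf(r)|\le R^{2m-1}\int_0^r|f|\,ds$, Picard iteration and Gronwall's inequality give a unique solution, which depends continuously on $P$. With the minus sign we have $u\le P$, so the truncation is inactive if $M>\max_{[0,R]}P$. For this sign, \eqref{volterra} therefore has a unique solution on $[0,\infty)$, and each value $u(r)$ is continuous in $P$.

\subsection{Large volumes for \eqref{minus}}
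For $(a,b)\in\R^2$, define $u_{a,b}$ and $\Lambda(a,b)\in(0,\infty]$ by
\[
u_{a,b}=b+ar^{2m-2}-T^me^{u_{a,b}},\qquad \Lambda(a,b)=\int_{\R^{2m}}e^{u_{a,b}}dx .
\]
Then $u_{a,b}\le b+ar^{2m-2}$, and by Lemma \ref{mono} the quotient
\[
q_{a,b}(r):=\frac{u_{a,b}(r)-b}{r^{2m-2}}=a-r^{2-2m}\,T^me^{u_{a,b}}(r)
\]
is nonincreasing. Moreover,
\begin{equation}\label{neg}
q_{a,b}(R)<0\quad\text{for some }R=R(a,b)>0 .
\end{equation}
Indeed, if $q_{a,b}\ge0$ everywhere, then $u_{a,b}\ge b$. As $T^m1=c\,r^{2m}$ with $c>0$, this gives $0\le q_{a,b}(r)\le a-c\,e^br^2$ for all $r>0$, which is absurd.

\begin{prop}\label{large}
$\Lambda(1,b)\to\infty$ as $b\to-\infty$.
\end{prop}

\begin{proof}
Let $\omega=\vol(\Sph^{2m-1})$. By \eqref{neg} and \eqref{bound}, for every $L>0$,
\begin{equation}\label{key}
1\le\int_0^\infty s\,e^{u_{1,b}(s)}ds\le e^b\int_0^Ls\,e^{s^{2m-2}}ds+\frac{\Lambda(1,b)}{\omega L^{2m-2}} .
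\end{equation}
In the second step we used $u_{1,b}\le b+s^{2m-2}$ for $s\le L$, and $s\le L^{2-2m}s^{2m-1}$ for $s\ge L$. Hence $\liminf_{b\to-\infty}\Lambda(1,b)\ge\omega L^{2m-2}$, and $L$ is arbitrary.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Fix a point of $\R^2$. By \eqref{neg} and continuous dependence, there are $R,\varepsilon>0$ such that $q_{a,b}(R)<-\varepsilon$ for all $(a,b)$ in a bounded neighborhood of this point. Since $q_{a,b}$ is nonincreasing, for these $(a,b)$ we have
\[
u_{a,b}\le b+|a|R^{2m-2}\ \text{ on }[0,R],\qquad u_{a,b}\le b-\varepsilon r^{2m-2}\ \text{ on }[R,\infty).
\]
By dominated convergence, $\Lambda$ is finite and continuous on $\R^2$. As $b\to-\infty$,
\[
\Lambda(-1,b)\le e^b\int_{\R^{2m}}e^{-|x|^{2m-2}}dx\to0,
\]
while $\Lambda(1,b)\to\infty$ by Proposition \ref{large}. Since $\R^2$ is connected, $\Lambda$ takes every positive value. \qed

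\section{Proof of Theorem \ref{second}}

Radial solutions of \eqref{plus} may blow up at a finite radius. A supersolution prevents this in the usual way.

\begin{lem}\label{super}
Fix $w\in C([0,\infty))$. For every $P\in\Pol$ with $P+T^me^w\le w$, the equation $u=P+T^me^u$ has a unique solution on $[0,\infty)$. It satisfies $P\le u\le w$, and each value $u(r)$ is continuous on the set of such $P$.
\end{lem}

\begin{proof}
On $[0,R]$, use the truncation described after \eqref{volterra} with $M=\max_{[0,R]}w$. Since $T$ preserves order, the Picard iterates starting from $P$ stay between $P$ and $w$. So does their limit, and the truncation is inactive.
\end{proof}

\subsection{Proof of (i)}
Write $u_0=P_0+T^me^{u_0}$ with $P_0\in\Pol$. By Lemma \ref{mono}, the limit $\ell=\lim_{r\to\infty}r^{2-2m}u_0(r)$ exists in $(-\infty,\infty]$. We first show that $\ell\le0$, by the test function method of Mitidieri \& Pohozaev \cite{MP} (compare \cite[Proposition 2.1]{FF}).

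If $\ell>0$, then $u_0$ is bounded below, so $|u_0|\le Ce^{u_0/2}$. Take $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. The function $\varphi=\eta^{4m}$ satisfies $|\Delta^m\varphi|\le C\sqrt\varphi$. Integration by parts and the Cauchy--Schwarz inequality give
\[
J_R:=\int_{B_{2R}}e^{u_0}\varphi\Big(\frac xR\Big)dx=R^{-2m}\int_{B_{2R}}u_0\,(\Delta^m\varphi)\Big(\frac xR\Big)dx\le CR^{-m}\sqrt{J_R}.
\]
Then $\int_{B_R}e^{u_0}dx\le J_R\to0$ as $R\to\infty$, which is impossible. Thus $\ell\le 0$.

As in \cite{HY}, we now lower the leading coefficient of $P_0$. For $\alpha\ge0$, let $u_\alpha$ be the solution given by Lemma \ref{super} with $w=u_0$ and $P=P_0-\alpha r^{2m-2}$. By uniqueness, the notation is consistent at $\alpha=0$. Since $u_\alpha\le u_0$,
\[
u_\alpha\le P_0-\alpha r^{2m-2}+T^me^{u_0}=u_0-\alpha r^{2m-2}.
\]
As $\ell\le0$, the exponential of the right side is integrable for every $\alpha>0$. By dominated convergence, $\int e^{u_\alpha}dx$ is finite and continuous for $\alpha\in(0,\infty)$, and tends to $0$ as $\alpha\to\infty$. By Fatou's lemma, it exceeds $V$ for small $\alpha>0$. Hence it equals $V$ for some $\alpha$. \qed

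\subsection{Proof of (ii)}
By (i), it suffices to find entire radial solutions with arbitrarily large volume. We make them concentrate on the unit sphere. The idea of starting from a large multiple of a nonpositive polyharmonic function comes from Hyder, Iula \& Martinazzi \cite{HIM}; see also the term $|x|^2-|x|^4$ in \cite{H}.

Since $m\ge3$, the polynomial $h=(r^2-1)^2(1+r^2)^{m-3}$ belongs to $\Pol$. It satisfies
\begin{equation}\label{h}
h\ge(r-1)^2\max(1,r^{2m-4}),\qquad r^{2m-2}+r^{2m-3}\le C(1+h).
\end{equation}
Here and below, $c$, $C$ and $K$ are positive constants depending only on $m$. Let $\lambda\ge1$. From \eqref{bound}, \eqref{h} and $r-s\le|r-1|+|s-1|$, we obtain
\begin{align*}
T^m\big(e^{-\lambda^2h}\big)(r)
&\le r^{2m-3}\int_0^\infty s\big(|r-1|+|s-1|\big)e^{-\lambda^2(s-1)^2}ds\\
&\le Cr^{2m-3}\Big(\frac{|r-1|}{\lambda}+\frac1{\lambda^2}\Big)\\
&\le C\Big(r^{2m-4}(r-1)^2+\frac{r^{2m-2}+r^{2m-3}}{\lambda^2}\Big)
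\le K\Big(h+\frac1{\lambda^2}\Big).
\end{align*}
Thus $w=\ln(\lambda^2/K)-\lambda^2h$ satisfies $T^me^w\le1+\lambda^2h$, and Lemma \ref{super} applies to $P=w-1-\lambda^2h\in\Pol$. It gives an entire radial solution $u\ge P$ of \eqref{plus}. Since $\lambda^2h\le C$ for $1\le r\le1+1/\lambda$,
\[
\int_{\R^{2m}}e^udx\ge\frac{\lambda^2}{eK}\int_{\R^{2m}}e^{-2\lambda^2h}dx\ge c\lambda .
\]
This exceeds $V$ when $\lambda$ is large. \qed

\section{Further remarks}

Inequality \eqref{key} also gives a rate. Take $L^{2m-2}=\theta|b|$ with $0<\theta<1$. The first term on its right side is then at most $L^2e^{-(1-\theta)|b|}$, which tends to $0$ as $b\to-\infty$. Letting $\theta\to1$ afterwards, we get
\[
\liminf_{b\to-\infty}\frac{\Lambda(1,b)}{|b|}\ge\vol(\Sph^{2m-1}).
\]

The scaling $u\mapsto u(\lambda x)+2m\ln\lambda$ preserves \eqref{minus} and the volume, so $\Lambda(\pm1,b)=\Lambda(\pm e^{-(m-1)b/m},0)$. Hence $\Lambda(a,0)\to\infty$ as $a\to+\infty$, and the one-parameter family $u_{a,0}$ already realizes every volume. For $m=2$, this recovers the answer given in \cite{HY} to a question of Martinazzi \cite{M}.

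Finally, the proofs show where the restrictions on $m$ enter. In \eqref{key} we need $L^{2m-2}\to\infty$, that is, $m\ge2$. In Theorem \ref{second}\,(ii) we need a nonzero element of $\Pol$ with a double zero at $r=1$, that is, $m\ge3$. Both restrictions are necessary, by \cite{CL} and \cite{L} respectively.

\end{document}
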